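\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{A short proof of quantitative soliton resolution for the 3D radial energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~Shen proved that a global radial solution of the focusing quintic wave equation in three dimensions stays close to a sum of ground states and a free wave, except during finitely many periods of controlled length in which bubbles are converted into radiation. We give a short, self-contained proof of this theorem, with the same explicit constants. It rests on two applications of Gronwall's inequality. The first shows that a weakly radiating solution, minus its radiation, almost solves the stationary equation. The second splits an almost solution of that ordinary differential equation into bubbles.
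\end{abstract}

\section{Introduction}

\subsection{Background}

This article is about real radial solutions of
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = u^5, & (x,t)\in \Rm^3\times\Rm; \\ (u,u_t)|_{t=0} = (u_0,u_1)\in \Hc = \dot H^1\times L^2. & \end{array}\right. \qquad \hbox{(CP1)}
\]
We write $\vec u=(u,u_t)$. The flow preserves the energy
\[
 E = \int_{\Rm^3}\left(\frac12|\nabla u|^2+\frac12|u_t|^2-\frac16 u^6\right)\dd x .
\]
The nonzero radial stationary solutions of finite energy are the ground states $\pm W_\lambda$, where
\[
 W(x)=\left(\frac13+|x|^2\right)^{-1/2},\qquad W_\lambda(x)=\lambda^{-1/2}W(x/\lambda),\qquad \lambda>0.
\]
They satisfy $\|W\|_{\dot H^1}^2=3E(W,0)$ and $E(W,0)=\sqrt3\pi^2/4>4$.

\paragraph{Soliton resolution} Duyckaerts-Kenig-Merle \cite{se} proved that every global radial solution of (CP1) is asymptotic to the sum of a free wave and finitely many ground states at separated scales. Their proof combines profile decompositions with channels of energy. For radial solutions in higher dimensions see \cite{oddhigh, soliton4d, soliton6d} and Jendrej-Lawrie \cite{JL}. Without symmetry, resolution along a sequence of times is due to Duyckaerts-Jia-Kenig-Merle \cite{DJKM}. Chen-Holmer-Shen \cite{CHS} recently obtained it in dimension three along a subsequence of any prescribed sequence of times. These are statements about the limit $t\to+\infty$.

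\paragraph{Quantitative resolution} R.~Shen \cite{shen} gave a description of global radial solutions that is valid at finite times, with bounds depending only on the energy and on the spatial extent of the data. It is stated in terms of the radiation profile of $u$. This is the function $G_+\in L^2(\Rm)$ such that
\begin{equation}\label{def G}
 \lim_{t\to+\infty}\int_{t-b}^\infty\left(|ru_r(r,t)+G_+(r-t)|^2+|ru_t(r,t)-G_+(r-t)|^2\right)\dd r=0,\qquad \forall b\in\Rm .
\end{equation}
Its existence goes back to \cite{se} and is proved again in Lemma \ref{radiation} below. The radiation emitted between the times $t/\ell$ and $t$ is measured by
\[
 \varphi_\ell(t)=\|G_+\|_{L^2([-t,-\ell^{-1}t])}.
\]

\subsection{Main topic and idea}

Our purpose is to simplify the proof of Shen's theorem. The central step in \cite{shen}, Proposition 4.1 there, says that weak radiation forces a decomposition into bubbles. It is proved by induction on the number of bubbles. At each stage the wave equation is compared, in Strichartz norms on exterior regions, with the sum of the bubbles found so far, and a further dyadic iteration gives the ratio of consecutive scales. We know of no other proof of the theorem.

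\paragraph{Main observation} The wave equation need not be compared with any bubble. Fix a time $t_0$ and let $\omega$ be the oscillation of $t\mapsto r^{1/2}u(r,t)$ over $|t-t_0|\le r$, viewed as a function of $s=\log r$. Integration along light rays gives
\[
 \omega(s)\le \gamma(s)+5\int_s^\infty e^{(s-s')/2}\mu(s')^4\,\omega(s')\dd s' .
\]
Here $\gamma$ is an average of the radiation and $\mu$ bounds $r^{1/2}|u|$. This is a Volterra inequality, so Gronwall's lemma applies as soon as $\int\mu^4\dd s$ is bounded. That integral does not have to be small. Thus weak radiation makes $u$ almost independent of time in the cone $|t-t_0|\le r$, in a single step and whatever the number of bubbles.

\paragraph{General idea} It follows that $u(t_0)$, minus its radiation, is close to a function whose Emden-Fowler transform $z$ satisfies $z''-z/4+z^5=O(\eta)$, where $\eta$ is the size of the radiation. We subtract the bubble $Q$ centred at a maximum of $|z|$. A second use of Gronwall's lemma gives $Q|z-Q|=O(\eta)$. This one pointwise bound shows both that the subtraction can be repeated and that the scales are separated. The argument needs a bound on $\|\vec u(t_0)\|_{\Hc}$, which comes from the virial identity and continuity in time.

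\subsection{Main results}

Let $\|(u_0,u_1)\|_{\Hc(R)}^2=\int_{|x|>R}(|\nabla u_0|^2+|u_1|^2)\dd x$ and $Y(I)=L^5L^{10}(I\times\Rm^3)$.

\begin{theorem}[Shen {\cite[Theorem 1.1]{shen}}]\label{main thm}
For every $E_0>E(W,0)$ there is $c=c(E_0)>0$ with the following property. Given $\varepsilon\in(0,1)$, put
\begin{equation}\label{constants}
 \delta=c\varepsilon^2,\qquad \ell=E_0\delta^{-2},\qquad L=\ell^{E_0/(2\pi\delta^2)} .
\end{equation}
Let $u$ be a radial solution of (CP1) on $[0,+\infty)$ with $0\le E<E_0$, and let $R>0$ satisfy $\|\vec u(0)\|_{\Hc(R)}<\delta$. Then there are times
\[
 \ell R\le a_1<b_1<a_2<\cdots<a_m<b_m=+\infty
\]
and integers $J_1>J_2>\cdots>J_m\ge0$ for which the following statements hold.
\begin{itemize}
\item[(a)] (Stable periods) For each $k$ there are a finite-energy free wave $v_{k,L}$, signs $\zeta_{k,j}\in\{\pm1\}$ and positive functions $\lambda_{k,j}(t)$, $1\le j\le J_k$, such that at every finite $t\in[a_k,b_k]$
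\begin{gather*}
 \max\left\{\frac{\lambda_{k,1}(t)}{t},\frac{\lambda_{k,2}(t)}{\lambda_{k,1}(t)},\cdots,\frac{\lambda_{k,J_k}(t)}{\lambda_{k,J_k-1}(t)}\right\}\le\varepsilon^2,\\
 \Big\|\vec u(t)-\sum_{j=1}^{J_k}\zeta_{k,j}(W_{\lambda_{k,j}(t)},0)-\vec v_{k,L}(t)\Big\|_{\Hc}\le\varepsilon .
\end{gather*}
The free wave obeys
\[
 \|v_{k,L}\|_{Y([a_k,+\infty))}\le\varepsilon,\qquad \sup_{t\ge \ell^{-1}a_k}\|\nabla_{t,x}v_{k,L}(\cdot,t)\|_{L^2(\{|x|<t-\ell^{-1}a_k\})}\le\varepsilon .
\]
\item[(b)] (Collision periods) For $1\le k<m$ we have $\varphi_\ell\ge\delta$ on $[b_k,a_{k+1}]$, and
\[
 \left|4\pi\|G_+\|_{L^2([-a_{k+1},-b_k])}^2-(J_k-J_{k+1})E(W,0)\right|\le\varepsilon^2,\qquad \frac{a_{k+1}}{b_k}\le L .
\]
For $1\le k\le m$ we have $4\pi\|G_+\|_{L^2((-b_k,-a_k])}^2\le\varepsilon^2$.
\item[(c)] (Preparation period) $a_1\le LR$.
\end{itemize}
\end{theorem}

\begin{remark}
The values \eqref{constants} are those given in \cite{shen} after the statement of the theorem, and our waves $v_{k,L}$ are the same as there. The hypothesis in \cite{shen} is $E(W,0)\le E<E_0$; only $E\ge0$ is needed below. Our only inputs from the theory of wave equations are the standard facts listed in Section 2. No lemma of \cite{shen}, perturbation theory for large solutions or compactness argument is used.
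\end{remark}

\begin{remark}
Several ideas are borrowed. From \cite{shen} come the principle that weak radiation implies resolution, the splitting of the profile into a small part and a narrow part, the continuity argument in time, and the choice of the periods in Section 5. The formula for the profile along light rays also appears there. The virial identity is used as in Levine \cite{levine} and \cite{se, shen}, but we replace their convexity argument by a test function in time, in the manner of Mitidieri-Pohozaev \cite{MP}. Treating the space variable of a one-dimensional wave equation as the evolution variable is classical; see for instance Zuazua \cite{zuazua}. Lemma \ref{ode} is a radial version, allowing both signs, of Struwe's decomposition \cite{struwe} with a linear rate. For positive bubbles such rates are due to Ciraolo-Figalli-Maggi \cite{CFM} and Figalli-Glaudo \cite{FG}. The contribution of the present article is the reduction to the stationary equation in Lemma \ref{stationary}, together with the elementary proof of Lemma \ref{ode}.
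\end{remark}

\subsection{Structure of this work}

Section 2 fixes notation and recalls standard facts. Section 3 bounds the energy norm at some time of every dyadic interval and constructs the radiation profile. Section 4 proves resolution at times of weak radiation. Theorem \ref{main thm} is deduced in Section 5.

\section{Preliminary results}

\paragraph{Notations} From now on $u$ and $R$ are as in Theorem \ref{main thm}, and $\delta$ is small. Constants $C$, the constants implicit in $\lesssim$ and $O(\cdot)$, and all smallness thresholds depend only on $E_0$, except in Lemma \ref{ode}. We set
\[
 N(t)=\|\vec u(t)\|_{\Hc},\qquad r=|x|,\qquad \psi=ru,\qquad f=ru^5 .
\]
The norms of $\psi_t$, $\psi_r$ and $f$ in the variable $r$ are taken with respect to ${\rm d}r$.

\subsection{Radial functions}

For radial $w\in\dot H^1(\Rm^3)$ let $w^\sharp(s)=r^{1/2}w(r)$, where $r=e^s$. Put $\|z\|_*^2=\int_\Rm(|z'|^2+z^2/4)\dd s$. A change of variables gives
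\begin{equation}\label{norms}
 \|w\|_{\dot H^1}^2=4\pi\int_0^\infty|(rw)'|^2\dd r=4\pi\|w^\sharp\|_*^2,\qquad -r^{5/2}\Delta w=-(w^\sharp)''+\frac14w^\sharp .
\end{equation}
Also $\int w_1\cdots w_6\dd x=4\pi\int w_1^\sharp\cdots w_6^\sharp\dd s$. We will use the embedding $\|z\|_{L^q(\Rm)}\lesssim\|z\|_*$, $2\le q\le\infty$, without comment. The ground states become translates of a single function:
\[
 W_\lambda^\sharp(s)=Q(s-\sigma)\quad\hbox{for }\lambda=\sqrt3\,e^\sigma,\qquad Q(s)=(3/4)^{1/4}(\cosh s)^{-1/2}.
\]
It solves $Q''-Q/4+Q^5=0$ and is comparable to $e^{-|s|/2}$.

\subsection{Local theory and exterior solutions}

The following facts can be found in \cite{GV, LS, KM}. If $\partial_t^2w-\Delta w=F$ on an interval $I\ni 0$, then
\begin{equation}\label{strichartz}
 \sup_{t\in I}\|\vec w(t)\|_{\Hc}+\|w\|_{Y(I)}\lesssim\|\vec w(0)\|_{\Hc}+\|F\|_{L^1L^2(I\times\Rm^3)} .
\end{equation}
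If $I=[0,+\infty)$ and the right side is finite, then $\vec w(t)$ approaches a free wave in $\Hc$ as $t\to+\infty$. Solutions of (CP1) are continuous with values in $\Hc$, lie in $Y(I)$ for compact subintervals $I$ of their lifespan, and propagate with speed at most one. Sufficiently small data give global solutions, for which the left side of \eqref{strichartz} with $I=\Rm$ is bounded by a constant times the norm of the data.

Let $\tilde u$ be the solution of (CP1) whose data equal $\vec u(0)$ for $r>R$ and $(u_0(R),0)$ for $r\le R$. These data have norm less than $\delta$. Hence, with $\tilde f=r\tilde u^5$,
\begin{equation}\label{small}
 \sup_{t\in\Rm}\|(\tilde u,\tilde u_t)(t)\|_{\Hc}+\sup_{r,t}r^{1/2}|\tilde u(r,t)|+\|\tilde f\|_{L^1_tL^2_r}\lesssim\delta .
\end{equation}
We have $u=\tilde u$ for $t\ge0$, $r\ge R+t$. We extend $u$ by $\tilde u$ to $t<0$, $r>R+|t|$. In the domain
\[
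 D=\{t\ge0,\ r>0\}\cup\{r>R+|t|\}
\]
the function $\psi$ is continuous, and (CP1) reads
\begin{equation}\label{transport}
 (\partial_t+\partial_r)(\psi_t-\psi_r)=f,\qquad (\partial_t-\partial_r)(\psi_t+\psi_r)=f .
\end{equation}
Since $f\in L^1_tL^2_r$ locally in time, these equations can be integrated along light rays. The resulting identities hold for every $t$ and almost every $r$.

\subsection{Radiation fields of free waves}

By d'Alembert's formula, the radial free waves of finite energy are the functions
\begin{equation}\label{free}
 V[p](r,t)=-\frac1r\int_{t-r}^{t+r}p(\tau)\dd\tau,\qquad p\in L^2(\Rm).
\end{equation}
For $v=V[p]$ we have $\|\vec v(t)\|_{\Hc}^2=8\pi\|p\|_{L^2}^2$. As $t\to+\infty$, the three functions
\begin{equation}\label{free limit}
 rv_t-p(t-r),\qquad rv_r+p(t-r),\qquad v
\end{equation}
tend to zero in $L^2((0,\infty),{\rm d}r)$. This is the radial case of Friedlander's radiation field \cite{friedlander, dkm3}. It is immediate from \eqref{free} for $p\in C_c^\infty$, and extends to all $p$ by density and Hardy's inequality.

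\section{Energy norm and radiation of global solutions}

\begin{lemma}\label{virial}
There is $K=K(E_0)$, with $K^2\ge3E_0+1$, such that every interval $[T,2T]$ with $T\ge R$ contains a time at which $N(t)\le K$.
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\chi\le1$ equal to $1$ for $|x|\le3$ and to $0$ for $|x|\ge4$. Put $\chi_T=\chi(\cdot/T)$ and $P(t)=\int\chi_Tu^2\dd x$. Then
\[
 P''=2\int\chi_T\left(u_t^2-|\nabla u|^2+u^6\right)\dd x+\int u^2\Delta\chi_T\dd x .
\]
For $t\in[T,2T]$ we have $u=\tilde u$ in $|x|\ge3T$. By \eqref{small} and the inequalities of Hardy and Sobolev, the last integral is $O(1)$, and so is the cost of removing $\chi_T$ from the first. Conservation of energy gives $\int u^6\dd x=3N^2-6E\le3N^2$. Using this identity, and H\"older's inequality for $P$, we get
\[
 P''\ge4N^2-C,\qquad 0\le P\lesssim T^2N^{2/3}\qquad\hbox{on }[T,2T].
\]
Let $\theta(t)=(t-T)(2T-t)/T^2$, so that $|(\theta^3)''|\lesssim T^{-2}\theta$ on $[T,2T]$. Multiply the first inequality by $\theta^3$ and integrate by parts twice:
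\[
 \int_T^{2T}\theta^3N^2\dd t\lesssim T+\int_T^{2T}(\theta^3N^2)^{1/3}\dd t .
\]
Young's inequality absorbs the last term, so $\int_T^{2T}\theta^3N^2\dd t\lesssim T$. Since $\int_T^{2T}\theta^3\dd t$ is a fixed multiple of $T$, the lemma follows.
\end{proof}

It is convenient to index the radiation by its time of emission, so we write $g(\tau)=G_+(-\tau)$.

\begin{lemma}\label{radiation}
For every $b>R$, the restriction of $f$ to $\{t>0,\ r>t-b\}$ belongs to $L^1_tL^2_r$. The profile in \eqref{def G} exists. There is also a function $h\in L^2(R,\infty)$ such that
\begin{align}
 \tfrac12(\psi_t-\psi_r)(r,t)&=g(t-r)-\frac12\int_0^\infty f(r+a,t+a)\dd a,\label{out}\\
 \tfrac12(\psi_t+\psi_r)(r,t)&=h(t+r)+\frac12\int_0^\infty f(r+a,t-a)\dd a\label{in}
\end{align}
for $(r,t)\in D$ with $t+r>R$. Moreover
\begin{equation}\label{gh}
 \|g\|_{L^2(\Rm)}\le K+1,\qquad \|g\|_{L^2(-\infty,-R)}+\|h\|_{L^2(R,\infty)}\lesssim\delta .
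\end{equation}
\end{lemma}

\begin{proof}
For $t\ge2b$ let $\nu(t)=\|(\psi_t,\psi_r)(t)\|_{L^2(t-b,\infty)}$. Then $\nu\le N$, and \eqref{transport} gives
\[
 \nu(t)\le\nu(t_1)+\int_{t_1}^t\|f(t')\|_{L^2(t'-b,\infty)}\dd t',\qquad 2b\le t_1\le t .
\]
Suppose that $\nu(t)\le K+1$. For $t-b<r<t+R$, \eqref{small} and the Cauchy-Schwarz inequality give
\[
 |\psi(r,t)|\le|\psi(t+R,t)|+(2b)^{1/2}\nu(t)\lesssim t^{1/2}.
\]
Since $f=r^{-4}\psi^5$ and $r\ge t/2$, it follows that
\[
 \|f(t)\|_{L^2(t-b,\infty)}\le\|\tilde f(t)\|_{L^2}+Cb^{1/2}t^{-3/2}.
\]
By Lemma \ref{virial} we can choose $t_1\ge2b$ with $N(t_1)\le K$, so large that the integral of the right side over $[t_1,\infty)$ is less than $1$. By continuity, $\nu<K+1$ on $[t_1,\infty)$. This proves the first assertion.

In $\{t\ge0,\ r>t-b\}$ the function $u$ agrees with the solution of the linear wave equation with data $\vec u(0)$ and source $\one_{r>t-b}\,u^5\in L^1L^2$. That solution approaches a free wave $V[p_b]$. By \eqref{free limit},
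\[
 \tfrac12(\psi_t-\psi_r)(t-\tau,t)\to p_b(\tau)\qquad\hbox{in }L^2((-\infty,b),{\rm d}\tau)\hbox{ as }t\to+\infty .
\]
Hence the restrictions of the $p_b$ to $(-\infty,b)$ fit together into one function $g$. The bound on $\nu$ gives $\|g\|_{L^2}\le K+1$, and \eqref{free limit} gives \eqref{def G}. Integrating the first equation of \eqref{transport} to $t=+\infty$ yields \eqref{out} throughout $D$.

Define $h$ by \eqref{in} at $t=0$. The second equation of \eqref{transport} then gives \eqref{in} in general. For $t=0$ and $r>R$, both formulas involve only $\tilde u$. So the last bound in \eqref{gh} follows from \eqref{small} and Minkowski's inequality.
\end{proof}

\section{Soliton resolution at times of weak radiation}

Let $\delta\le\eta\le1/2$. We call a time $t_0$ \emph{$\eta$-quiet} if
\[
 \eta^2t_0\ge R\qquad\hbox{and}\qquad\|g\|_{L^2(\eta^2t_0,\,t_0)}\le\eta .
\]
The wave emitted before the time $t_0$ and its energy are denoted by
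\[
 v^{t_0}=V[g\one_{(-\infty,t_0)}],\qquad \Ec(t_0)=4\pi\|g\|_{L^2(-\infty,t_0)}^2 .
\]

\begin{proposition}\label{main tool}
There is $\eta_0=\eta_0(E_0)>0$ such that if $\delta\le\eta\le\eta_0$ and $t_0$ is $\eta$-quiet, then there are an integer $J\ge0$, signs $\zeta_j$ and scales $\lambda_j>0$, $1\le j\le J$, satisfying
\begin{align}
 \max\left\{\frac{\lambda_1}{t_0},\frac{\lambda_2}{\lambda_1},\cdots,\frac{\lambda_J}{\lambda_{J-1}}\right\}&\lesssim\eta^2,\label{P1}\\
 \Big\|\vec u(t_0)-\sum_{j=1}^J\zeta_j(W_{\lambda_j},0)-\vec v^{\,t_0}(t_0)\Big\|_{\Hc}&\lesssim\eta,\label{P2}\\
 \left|E-JE(W,0)-\Ec(t_0)\right|&\lesssim\eta.\label{P3}
\end{align}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Reduction to the stationary equation}

\begin{lemma}\label{stationary}
Let $\eta$ be sufficiently small, let $t_0$ be $\eta$-quiet, and assume $N(t_0)\le K$. Put $U=(-\Delta)^{-1}\left(u(t_0)^5\right)$. Then
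\[
 \left\|\vec u(t_0)-(U,0)-\vec v^{\,t_0}(t_0)\right\|_{\Hc}+\sup_{r>0}r^{1/2}|v^{t_0}(r,t_0)|\lesssim\eta .
\]
\end{lemma}

\begin{proof}
Throughout the proof $r=e^s$. We work in the cone $\Omega=\{r>0,\ |t-t_0|\le r\}\subset D$. It contains the rays in \eqref{out} and \eqref{in} that start from any of its points.

\paragraph{Step one: averages of the radiation} For $\kappa\in L^2(\Rm)$ put
\[
 \Ac\kappa(s)=r^{-1/2}\int_{t_0-2r}^{t_0+2r}|\kappa(\tau)|\dd\tau .
\]
Hardy's inequality for $q=2$, and the Cauchy-Schwarz inequality for $q=\infty$, give
\begin{equation}\label{hardy}
 \|\Ac\kappa\|_{L^q(\Rm)}\lesssim\|\kappa\|_{L^2(\Rm)},\qquad 2\le q\le\infty .
\end{equation}
Let $p$ equal $g$ on $(-\infty,t_0)$ and $h$ on $(t_0,\infty)$. Set $\gamma=\Ac p$ and $\rho=\eta^2t_0$. By \eqref{gh} and quietness, the part of $p$ outside $[-\rho,\rho]$ has $L^2$ norm $O(\eta)$. The part inside has $L^1$ norm $O(\eta t_0^{1/2})$. Its image under $\Ac$ therefore vanishes for $r<t_0/4$, and is $O(\eta(t_0/r)^{1/2})$ for $r\ge t_0/4$. Thus
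\begin{equation}\label{gamma}
 \|\gamma\|_{L^4}+\|\gamma\|_{L^\infty}\lesssim\eta .
\end{equation}
By \eqref{free}, $r^{1/2}|v^{t_0}(r,t_0)|\le\gamma(s)$. This proves the bound on the second term in the lemma.

\paragraph{Step two: the Volterra inequality} Define the continuous functions
\[
 y=u(t_0)^\sharp,\qquad \omega(s)=r^{1/2}\max_{t,t'\in[t_0-r,t_0+r]}|u(r,t)-u(r,t')|,\qquad \mu=|y|+\omega .
\]
We first check that $\omega\in L^2\cap L^\infty$; the size of this norm will play no role. By Lemma \ref{radiation} and \eqref{small}, $f\one_\Omega\in L^1_tL^2_r$. By Minkowski's inequality, the integrals of $|f|\one_\Omega$ along complete light rays are square integrable functions of $t-r$ or of $t+r$. So \eqref{out} and \eqref{in} give $|\psi_t(r,t)|\le\kappa(t-r)+\kappa(t+r)$ in $\Omega$, for some $\kappa\in L^2$. Hence $\omega\le\Ac\kappa$, and \eqref{hardy} applies. In particular the functions
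\[
 M(s)=\int_s^\infty\mu(s')^4\dd s',\qquad I(s)=\int_s^\infty e^{(s-s')/2}\mu(s')^4\omega(s')\dd s'
\]
are continuous and bounded, and $M(+\infty)=0$.

If $(r,t)$ and $(r,t')$ lie in $\Omega$, the mean value theorem gives
\[
 |f(r,t)-f(r,t')|\le5r^{-3/2}\mu(s)^4\omega(s).
\]
We apply this at the radius $r+a$ in the sum and the difference of \eqref{in} and \eqref{out}. We obtain
\begin{align}
 |\psi_t(r,t)-g(t-r)-h(t+r)|&\le\tfrac52\,r^{-1/2}I(s),\qquad (r,t)\in\Omega,\label{psit}\\
 \Big|\psi_r(r,t_0)+g(t_0-r)-h(t_0+r)-\int_r^\infty f(r',t_0)\dd r'\Big|&\le5\,r^{-1/2}I(s).\label{psir}
\end{align}
Integrating \eqref{psit} over $t\in[t_0-r,t_0+r]$ gives, for almost every $s$ and hence for all $s$,
\begin{equation}\label{volterra}
 \omega\le\gamma+5I .
\end{equation}

\paragraph{Step three: Gronwall's inequality} The function $X=e^{-s/2}I$ vanishes at $+\infty$. By \eqref{volterra} it satisfies $-X'\le e^{-s/2}\mu^4\gamma+5\mu^4X$. Multiplying by $e^{-5M}$ and integrating, we find
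\[
 I(s)\le e^{5M(s)}\|\gamma\|_{L^\infty}\int_s^\infty e^{(s-s')/2}\mu(s')^4\dd s' .
\]
Young's convolution inequality and \eqref{gamma} now give
\begin{equation}\label{I bound}
 \|I\|_{L^2(s,\infty)}+\|I\|_{L^4(s,\infty)}\lesssim\eta\,M(s)e^{5M(s)} .
\end{equation}
Since $N(t_0)\le K$, we have $\|y\|_{L^4}\le B$ for some $B=B(E_0)$. By \eqref{gamma}, \eqref{volterra} and \eqref{I bound},
\[
 M(s)^{1/4}\le B+C\eta\left(1+M(s)e^{5M(s)}\right).
\]
For small $\eta$ this prevents $M(s)^{1/4}$ from taking the value $B+1$. As $M$ is continuous and $M(+\infty)=0$, we conclude that $M\le(B+1)^4$ on $\Rm$. Then \eqref{I bound} gives $\|I\|_{L^2(\Rm)}\lesssim\eta$.

In other words, the right sides of \eqref{psit} and \eqref{psir} are $O(\eta)$ in $L^2({\rm d}r)$. So is $h(t_0+r)$, by \eqref{gh}. Finally, \eqref{free} and Newton's formula for radial potentials give
\[
 (rv^{t_0})_t(r,t_0)=g(t_0-r)=-(rv^{t_0})_r(r,t_0),\qquad (rU)'=\int_r^\infty f(r',t_0)\dd r' .
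\]
In view of \eqref{norms}, the lemma follows from \eqref{psit} at $t=t_0$ and \eqref{psir}.
\end{proof}

\subsection{Almost solutions of the stationary equation}

\begin{lemma}\label{ode}
Let $n\ge0$ be an integer and let $\eta$ be small in terms of $n$. Suppose that $z\in H^2(\Rm)$ satisfies
\[
 \|z\|_*^2\le\frac n2\|Q\|_*^2,\qquad \|z''-z/4+z^5\|_{L^2}\le\eta .
\]
Then there are an integer $0\le J\le n$, signs $\zeta_j$ and points $\sigma_1>\cdots>\sigma_J$ such that
\[
 \Big\|z-\sum_{j=1}^J\zeta_jQ(\cdot-\sigma_j)\Big\|_*+\left|\|z\|_*^2-J\|Q\|_*^2\right|+\sum_{i<j}e^{-|\sigma_i-\sigma_j|/2}\le C(n)\eta .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Implicit constants in this proof depend on $n$ only. Write $\xi=z''-z/4+z^5$. If $\|z\|_{L^\infty}^4\le1/8$, then
\[
 \|z\|_*^2=\int(z^6-\xi z)\dd s\le\frac12\|z\|_*^2+2\eta\|z\|_* .
\]
Hence $\|z\|_*\le4\eta$, and we take $J=0$.

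Otherwise, after a translation and a change of sign, $z(0)=\|z\|_{L^\infty}>8^{-1/4}$ and $z'(0)=0$. The Hamiltonian $|z'|^2-z^2/4+z^6/3$ vanishes at infinity and has derivative $2z'\xi$, so it is $O(\eta)$ everywhere. At $s=0$ this says that $z(0)^4=3/4+O(\eta)$. Thus $w=z-Q$ satisfies $w(0)=O(\eta)$ and $w'(0)=0$, and therefore
\[
 w(s)=w(0)\cosh\frac s2+\int_0^s2\sinh\frac{s-s'}2\,\left(\xi-z^5+Q^5\right)(s')\dd s' .
\]
It follows that
\[
 e^{-|s|/2}|w(s)|\le C\eta+5\left|\int_0^s(z^4+Q^4)(s')\,e^{-|s'|/2}|w(s')|\dd s'\right| .
\]
Since $\int(z^4+Q^4)\dd s\lesssim1$, Gronwall's inequality gives $e^{-|s|/2}|w(s)|\lesssim\eta$. Equivalently,
\begin{equation}\label{product}
 \|Qw\|_{L^\infty}\lesssim\eta .
\end{equation}

This bound has two consequences. First, $|(Q+w)^5-Q^5-w^5|\lesssim Q|w|(Q^3+|w|^3)$, so
\[
 \|w''-w/4+w^5\|_{L^2}\lesssim\eta .
\]
Second,
\[
 \|z\|_*^2-\|Q\|_*^2-\|w\|_*^2=2\int Q^5w\dd s=O(\eta).
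\]
For small $\eta$ we thus have $\|w\|_*^2\le\frac{n-1}2\|Q\|_*^2$, and the induction hypothesis decomposes $w$. The centres $\sigma_j$ of that decomposition are far from one another, so $|w(\sigma_j)|\ge Q(0)/2$ for each $j$. By \eqref{product}, $e^{-|\sigma_j|/2}\lesssim\eta$. Adding the bubble $Q$ centred at $0$ and reordering the centres gives the decomposition of $z$.
\end{proof}

\subsection{Proof of Proposition \ref{main tool}}

\paragraph{The case of bounded norm} Assume first that $N(t_0)\le K$. Let $U$ be as in Lemma \ref{stationary}, and put $y=u(t_0)^\sharp$, $z=U^\sharp$ and $v=v^{t_0}(t_0)$. That lemma gives
\[
 \|z\|_*\lesssim1,\qquad \|v^\sharp\|_{L^\infty}+\|y-z\|_{L^\infty}\lesssim\eta .
\]
By \eqref{norms}, $-z''+z/4=y^5$. Hence $z\in H^2(\Rm)$ and
\[
 \|z''-z/4+z^5\|_{L^2}=\|z^5-y^5\|_{L^2}\lesssim\eta\,\|y^4+z^4\|_{L^2}\lesssim\eta .
\]
Apply Lemma \ref{ode} with $n=n(E_0)$, and set $\lambda_j=\sqrt3e^{\sigma_j}$. This proves \eqref{P2} and the bounds $\lambda_{j+1}/\lambda_j\lesssim\eta^2$.

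Suppose that $J\ge1$, and let $s_*=\max\{\sigma_1,\log(2t_0)\}$. Since $2t_0\ge t_0+R$, \eqref{small} gives $y(s_*)=O(\eta)$, and so $z(s_*)=O(\eta)$. The bubbles with $j\ge2$ are also $O(\eta)$ at $s_*$, because $s_*\ge\sigma_1$. Hence $Q(s_*-\sigma_1)\lesssim\eta$. This forces $s_*=\log(2t_0)$ and $\lambda_1\lesssim\eta^2t_0$, which completes \eqref{P1}.

For the energy, note that $\langle U,v\rangle_{\dot H^1}=4\pi\int y^5v^\sharp\dd s=O(\eta)$, and that $\|U\|_{\dot H^1}^2=3JE(W,0)+O(\eta)$ by Lemma \ref{ode}. Therefore
\begin{align*}
 N(t_0)^2&=\|U\|_{\dot H^1}^2+\|\vec v^{\,t_0}(t_0)\|_{\Hc}^2+O(\eta)=3JE(W,0)+2\Ec(t_0)+O(\eta),\\
 \int u(t_0)^6\dd x&=4\pi\int y^5z\dd s+O(\eta)=\|U\|_{\dot H^1}^2+O(\eta)=3JE(W,0)+O(\eta).
\end{align*}
These identities give \eqref{P3}, and also
\begin{equation}\label{improved}
 N(t_0)^2\le3E+O(\eta).
\end{equation}

\paragraph{The norm is bounded} Now let $t_0$ be any $\eta$-quiet time. Every $t\in[t_0/2,t_0]$ is then $2\eta$-quiet. The set
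\[
 \{t\in[t_0/2,t_0]:N(t)\le K\}
\]
is closed, and it is nonempty by Lemma \ref{virial}. At each of its points, \eqref{improved} gives $N(t)^2\le3E_0+C\eta<K^2$ if $\eta_0$ is small. So the set is also relatively open, and is the whole interval. Thus $N(t_0)\le K$, and the first case applies. \qed

\section{Proof of main theorem}

Let $\delta$, $\ell$ and $L$ be given by \eqref{constants}. We shrink $c$ finitely many times, in a way that depends only on $E_0$. Since $\ell^{-1}\le\delta^2$ and $\varphi_\ell(t)=\|g\|_{L^2(t/\ell,t)}$, we have for $\delta\le\eta\le1/2$
\begin{equation}\label{quiet}
 t\ge\ell R,\quad\varphi_\ell(t)\le\eta\qquad\Longrightarrow\qquad t\hbox{ is $\eta$-quiet}.
\end{equation}

\paragraph{Choice of the periods} Let $Z=\{t>\ell R:\varphi_\ell(t)<\delta\}$. This set is open, and it contains all large times because $g\in L^2$. For $t$ in its closure $\bar Z$, \eqref{quiet} and Proposition \ref{main tool} give an integer $J(t)\ge0$ with
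\begin{equation}\label{count}
 |E-J(t)E(W,0)-\Ec(t)|\lesssim\delta .
\end{equation}
The function $\Ec$ is continuous and nondecreasing. Hence, for small $\delta$, the function $J$ is locally constant and nonincreasing on $\bar Z$. Let $J_1>\cdots>J_m$ be its values on $Z$, and put
\[
 Z_k=\{t\in Z:J(t)=J_k\},\qquad a_k=\inf Z_k,\qquad b_k=\sup Z_k .
\]
Each $Z_k$ is open and nonempty, so $Z_k\subset(a_k,b_k)$. Also $J=J_k$ at $a_k$, and at $b_k$ when $b_k$ is finite. Consequently
\[
 \ell R\le a_1<b_1<a_2<\cdots<a_m<b_m=+\infty,
\]
and $\varphi_\ell\ge\delta$ on $(\ell R,a_1]$ and on each $[b_k,a_{k+1}]$. Subtracting instances of \eqref{count}, and letting $t\to+\infty$ in the case of $b_m$, we obtain
\begin{equation}\label{increments}
 \Ec(b_k)-\Ec(a_k)\lesssim\delta,\qquad \left|\Ec(a_{k+1})-\Ec(b_k)-(J_k-J_{k+1})E(W,0)\right|\lesssim\delta .
\end{equation}
Since $\delta=c\varepsilon^2$, these give the two energy estimates in (b).

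\paragraph{Collision and preparation periods} Suppose that $0<\alpha<\beta$, that $\beta\in\bar Z$, and that $\varphi_\ell\ge\delta$ on $(\alpha,\beta]$. Let $n=\lceil\log_\ell(\beta/\alpha)\rceil$. For $0\le i<n$, the disjoint intervals $(\beta\ell^{-i-1},\beta\ell^{-i})$ each contribute at least $\delta^2$ to $\int g^2$. By \eqref{count},
\[
 4\pi n\delta^2\le\Ec(\beta)\le E_0+1 .
\]
As $E_0>4$ and $\delta$ is small, it follows that $\beta/\alpha\le\ell^{(E_0+1)/(4\pi\delta^2)}\le L/\ell$. The choice $(\alpha,\beta)=(b_k,a_{k+1})$ completes the proof of (b). If $a_1>\ell R$, the choice $(\alpha,\beta)=(\ell R,a_1)$ proves (c). If $a_1=\ell R$, then (c) holds because $\ell\le L$.

\paragraph{Stable periods} Put $v_{k,L}=V[g\one_{(-\infty,b_k)}]$, and let $t\in[a_k,b_k]$ be finite. By \eqref{increments},
\[
 \varphi_\ell(t)^2\le\varphi_\ell(a_k)^2+\|g\|_{L^2(a_k,b_k)}^2\lesssim\delta,\qquad \|\vec v_{k,L}(t)-\vec v^{\,t}(t)\|_{\Hc}^2=8\pi\|g\|_{L^2(t,b_k)}^2\lesssim\delta .
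\]
So Proposition \ref{main tool} applies at time $t$ with $\eta=C\delta^{1/2}$. Comparing \eqref{P3} with \eqref{count} at $a_k$, and using \eqref{increments}, we see that the number of bubbles is $J_k$. We obtain scales $\lambda_{k,j}(t)$ whose ratios in \eqref{P1} are $O(\delta)$, and signs $\zeta_j(t)$, such that
\begin{equation}\label{final}
 \Big\|\vec u(t)-\sum_{j=1}^{J_k}\zeta_j(t)(W_{\lambda_{k,j}(t)},0)-\vec v_{k,L}(t)\Big\|_{\Hc}\lesssim\delta^{1/2}.
\end{equation}

We check that the signs do not depend on $t$. Write $\lambda_{k,j}(t)=\sqrt3e^{\sigma_j(t)}$. If $t'$ is close enough to $t$, then by \eqref{final} and the continuity of $\vec u-\vec v_{k,L}$, the sum $\sum_j\zeta_j(t)Q(\cdot-\sigma_j(t))$ and the corresponding sum at $t'$ differ by $O(\delta^{1/2})$ in $L^\infty$. Evaluate both at $\sigma_j(t)$, and let $\sigma_i(t')$ be the nearest centre of the second sum. The other centres contribute $O(\delta^{1/4})$, so
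\[
 \zeta_i(t')\,Q(\sigma_j(t)-\sigma_i(t'))=\zeta_j(t)Q(0)+O(\delta^{1/4}).
\]
Thus $\zeta_i(t')=\zeta_j(t)$ and $|\sigma_i(t')-\sigma_j(t)|\le1$. By the separation of the centres, $j\mapsto i$ is a strictly increasing map of $\{1,\cdots,J_k\}$ into itself, hence the identity. The signs are therefore locally constant, and so constant, on $[a_k,b_k]$.

It remains to estimate the free wave. Let $\rho=a_k/\ell\ge R$, and write
\[
 v_{k,L}=v_1+V[p],\qquad v_1=V[g\one_{[-\rho,\rho]}].
\]
By \eqref{gh}, \eqref{increments} and $\varphi_\ell(a_k)\le\delta$, we have $\|p\|_{L^2}\lesssim\delta^{1/2}$. So the energy norm and the $Y(\Rm)$ norm of $V[p]$ are $O(\delta^{1/2})$, by \eqref{strichartz}. By \eqref{free}, the wave $v_1$ vanishes for $r<t-\rho$, and $|v_1|\lesssim\rho^{1/2}/r$ everywhere. Hence $\|v_1(t)\|_{L^{10}}\lesssim\rho^{1/2}t^{-7/10}$ for $t\ge a_k$, and $\|v_1\|_{Y([a_k,+\infty))}\lesssim(\rho/a_k)^{1/2}\le\delta$. Altogether,
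\[
 \|v_{k,L}\|_{Y([a_k,+\infty))}+\sup_{t\ge\rho}\|\nabla_{t,x}v_{k,L}(\cdot,t)\|_{L^2(\{|x|<t-\rho\})}\lesssim\delta^{1/2}.
\]
Since $\delta^{1/2}=c^{1/2}\varepsilon$, all the estimates in (a) hold once $c$ is small enough. This proves Theorem \ref{main thm}. \qed

\begin{thebibliography}{99}

\bibitem{CHS} X. Chen, J. Holmer and S. Shen, Conformal soliton resolution for the 3D energy-critical wave equation: elliptic and geometric equivalences, arXiv:2612.11685.

\bibitem{CFM} G. Ciraolo, A. Figalli and F. Maggi, A quantitative analysis of metrics on $\Rm^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows, \emph{Int. Math. Res. Not.} (2018), 6780--6797.

\bibitem{soliton6d} C. Collot, T. Duyckaerts, C. Kenig and F. Merle, Soliton resolution for the radial quadratic wave equation in six space dimensions, arXiv:2201.01848.

\bibitem{DJKM} T. Duyckaerts, H. Jia, C. Kenig and F. Merle, Soliton resolution along a sequence of times for the focusing energy critical wave equation, \emph{Geom. Funct. Anal.} 27 (2017), 798--862.

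\bibitem{soliton4d} T. Duyckaerts, C. Kenig, Y. Martel and F. Merle, Soliton resolution for critical co-rotational wave maps and radial cubic wave equation, arXiv:2103.01293.

\bibitem{se} T. Duyckaerts, C. Kenig and F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, \emph{Camb. J. Math.} 1 (2013), 75--144.

\bibitem{dkm3} T. Duyckaerts, C. Kenig and F. Merle, Scattering profile for global solutions of the energy-critical wave equation, \emph{J. Eur. Math. Soc.} 21 (2019), 2117--2162.

\bibitem{oddhigh} T. Duyckaerts, C. Kenig and F. Merle, Soliton resolution for the radial critical wave equation in all odd space dimensions, \emph{Acta Math.} 230 (2023), 1--92.

\bibitem{FG} A. Figalli and F. Glaudo, On the sharp stability of critical points of the Sobolev inequality, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 201--258.

\bibitem{friedlander} F. G. Friedlander, On the radiation field of pulse solutions of the wave equation, \emph{Proc. Roy. Soc. London Ser. A} 269 (1962), 53--65.

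\bibitem{GV} J. Ginibre and G. Velo, Generalized Strichartz inequalities for the wave equation, \emph{J. Funct. Anal.} 133 (1995), 50--68.

\bibitem{JL} J. Jendrej and A. Lawrie, Soliton resolution for the energy-critical nonlinear wave equation in the radial case, arXiv:2203.09614.

\bibitem{KM} C. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation, \emph{Acta Math.} 201 (2008), 147--212.

\bibitem{levine} H. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, \emph{Trans. Amer. Math. Soc.} 192 (1974), 1--21.

\bibitem{LS} H. Lindblad and C. Sogge, On existence and scattering with minimal regularity for semilinear wave equations, \emph{J. Funct. Anal.} 130 (1995), 357--426.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} 234 (2001).

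\bibitem{shen} R. Shen, Dynamics of 3D focusing, energy-critical wave equation with radial data, arXiv:2507.00391.

\bibitem{struwe} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984), 511--517.

\bibitem{zuazua} E. Zuazua, Exact controllability for semilinear wave equations in one space dimension, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 109--129.

\end{thebibliography}

\end{document}
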